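\documentclass{amsproc}
\usepackage{amsfonts,amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title[An Elementary Proof of Normal Lifting]{An Elementary Proof of Normal Lifting in Nonseparable Calkin Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zhang, Hadwin and Chen proved that normal elements lift from the quotient of $B(H)$ by the closure of the operators of rank less than an uncountable cardinal. We give a short proof from the spectral theorem and Pe{\l}czy\'nski's decomposition trick. It needs no theorem on almost commuting operators and no classification up to approximate equivalence.
\end{abstract}
\maketitle

Let $H$ be a Hilbert space and let $m\leq\dim H$ be an infinite cardinal. The rank of an operator is the dimension of the closure of its range. For a bounded operator $X$ on any Hilbert space, put
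\[
\|X\|_m=\inf\{\|X-F\|:\rank F<m\}.
\]
The operators in $B(H)$ with $\|X\|_m=0$ form a proper closed ideal $\mathcal K_m(H)$. We write $\mathcal C_m(H)=B(H)/\mathcal K_m(H)$ and denote the quotient map by $\pi_m$, so that $\|X\|_m=\|\pi_m(X)\|$. We also write $X^{(\infty)}=X\oplus X\oplus\cdots$ and use $\cong$ for unitary equivalence.

For $m=\aleph_0$, a nonzero Fredholm index can prevent a normal element of $\mathcal C_m(H)$ from having a normal lift \cite{BDF}. For $m>\aleph_0$ a normal lift always exists. Hadwin \cite[Thm.~4.11]{H} proved this when $m$ has uncountable cofinality, and the case of countable cofinality is the main theorem of Zhang, Hadwin and Chen \cite{ZHC}. Their proof, the only earlier one known to us, rests on two substantial results. Hadwin's theory of nonseparable approximate equivalence \cite{H} turns an arbitrary lift into a direct sum of multiples of irreducible operators. The summands are then moved to normal operators by the inequality of Kachkovskiy and Safarov \cite{KS}, a quantitative extension of Lin's theorem on almost commuting matrices. The proof below uses neither result, and it treats all uncountable $m$ at once.

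The idea is to compare a lift $S$ of a normal element $t$ with a diagonal operator $D$ whose eigenvalues form a fine finite net in $\sigma(t)$. Up to a small error in $\|\cdot\|_m$, a partition of unity makes $S$ a direct summand of $D$, and approximate eigenvectors make $D$ a direct summand of $S$. Pe{\l}czy\'nski's decomposition trick \cite{P}, a form of the Eilenberg swindle, then puts $S$ close to a unitary conjugate of $D$.

These devices have precedents. Gerhold, Pandey, Shalit and Solel \cite[Thm.~2.6]{GPSS}, and later Gerhold and Shalit \cite[Thm.~2.1]{GS}, showed that unitary tuples that nearly dilate to one another have nearby faithful representations. Lemma \ref{swindle} is an elementary relative of that principle. Almost normal operators were realized as approximate summands of normal ones by Davidson \cite{D}, and our isometry $V$ comes from the approximate joint measurement described by Hastings \cite{Ha}. General theorems on approximation by normal elements with finite spectrum, which is the subject of Lemma \ref{approx}, are due to Lin \cite{L} and to Friis and R{\o}rdam \cite{FR}. From \cite{ZHC} we keep the reduction to $\dim H=m$, the idea that infinite multiplicity removes the obstruction, and the assembly of the lift from better and better approximants. None of the results of these papers is needed in the proofs.

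From now on $m$ is uncountable, so that $\kappa<m$ implies $\aleph_0\cdot\kappa<m$. We use this through two observations.

\begin{enumerate}
\item[(a)] $\|X^{(\infty)}\|_m\leq\|X\|_m$. Indeed, if $\rank F<m$, then $\rank F^{(\infty)}<m$ and $\|X^{(\infty)}-F^{(\infty)}\|=\|X-F\|$.

\item[(b)] Given countably many operators and a closed subspace $M$, the smallest closed subspace that contains $M$ and reduces them all has dimension at most $\aleph_0\cdot\dim M$. Indeed, it is the closed span of the images of $M$ under the countably many words in the operators and their adjoints.
\end{enumerate}

For $A,B\in B(H)$, write $A\prec_\varepsilon B$ if some isometry $V\in B(H)$ satisfies
\[
\|BV-VA\|_m\leq\varepsilon\quad\text{and}\quad\|B^*V-VA^*\|_m\leq\varepsilon.
\]

\begin{lemma}\label{swindle}
Let $S,D\in B(H)$ satisfy $S\prec_\varepsilon D$, $D\prec_\varepsilon S$ and $D\cong D^{(\infty)}$. Then $\|S-U^*DU\|_m\leq8\varepsilon$ for some unitary $U\in B(H)$.
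\end{lemma}

\begin{proof}
For operators on possibly different spaces, write $A\approx_\delta B$ if there is a unitary $U$ with $\|A-U^*BU\|_m\leq\delta$. This relation is symmetric, and errors add along a chain. It is preserved by adding the same direct summand to both sides, and by (a) it implies $A^{(\infty)}\approx_\delta B^{(\infty)}$.

Let $V$ be an isometry witnessing $S\prec_\varepsilon D$, and put $Q=1-VV^*$. Since $V^*Q=0$,
\[
D-(VSV^*+QDQ)=(DV-VS)V^*+V(D^*V-VS^*)^*Q.
\]
Thus $D\approx_{2\varepsilon}S\oplus Y$, where $Y$ is the compression of $D$ to $QH$. In the same way $S\approx_{2\varepsilon}D\oplus Z$ for some $Z$. Since $D\cong D^{(\infty)}$ implies $D\cong D\oplus D$, we obtain
\begin{gather*}
S\approx_{2\varepsilon}D\oplus Z\cong D\oplus(D\oplus Z)\approx_{2\varepsilon}D\oplus S,\\
D\cong D^{(\infty)}\approx_{2\varepsilon}(S\oplus Y)^{(\infty)}\cong S\oplus(S\oplus Y)^{(\infty)}\approx_{2\varepsilon}S\oplus D^{(\infty)}\cong D\oplus S.
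\end{gather*}
Together these give $S\approx_{8\varepsilon}D$.
\end{proof}

\begin{lemma}\label{approx}
Let $\dim H=m$, let $S\in B(H)$, and assume that $t=\pi_m(S)$ is normal. For every $\varepsilon>0$ there is a normal $N\in B(H)$ with finite spectrum such that $\|S-N\|_m\leq8\varepsilon$.
\end{lemma}

\begin{proof}
Take continuous real functions $f_1,\dots,f_p$ on $[-\|S\|,\|S\|]$, with supports of diameter at most $\varepsilon/2$, such that $\sum_i f_i^2=1$. Number the pairs $(i,j)$ by $k=1,\dots,r$, and set
\[
G_k=f_i(\operatorname{Re}S)f_j(\operatorname{Im}S),\qquad
g_k(z)=f_i(\operatorname{Re}z)f_j(\operatorname{Im}z)\quad(z\in\sigma(t)).
\]
Summing first over $i$ and then over $j$ gives $\sum_kG_k^*G_k=1$ and $\sum_kg_k^2=1$. Since $t$ is normal, $\pi_m(G_k)=g_k(t)$. Choose $\lambda_k\in\sigma(t)$ with $g_k(\lambda_k)\neq0$, or take any $\lambda_k\in\sigma(t)$ if $g_k=0$. Then $|\lambda_k-z|\leq\varepsilon$ whenever $g_k(z)\neq0$.

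Index an orthonormal basis $(e_\alpha)$ of $H$ by the ordinals $\alpha<m$, and split it into $r$ sets of cardinality $m$. Let $P_1,\dots,P_r$ be the projections onto their closed spans, and put
\[
D=\sum_{k=1}^r\lambda_kP_k.
\]
This operator is normal, has finite spectrum, and satisfies $D\cong D^{(\infty)}$. By Lemma \ref{swindle}, it remains to show that $S\prec_\varepsilon D$ and $D\prec_\varepsilon S$.

For the first relation, choose isometries $J_k\in B(H)$ with $J_kJ_k^*=P_k$. Then $V=\sum_kJ_kG_k$ is an isometry, and
\[
DV-VS=\sum_kJ_kG_k(\lambda_k-S),\qquad
D^*V-VS^*=\sum_kJ_kG_k(\lambda_k-S)^*.
\]
The $J_k$ have orthogonal ranges, so if $R$ is either of these two operators, then
\[
\|R\|_m^2=\|\pi_m(R^*R)\|=\max_{z\in\sigma(t)}\sum_kg_k(z)^2|\lambda_k-z|^2\leq\varepsilon^2.
\]
Hence $S\prec_\varepsilon D$.

For the second relation, let $E_k$ be the spectral projection of $|S-\lambda_k|$ for the interval $[0,\varepsilon/r]$, so that $\|(S-\lambda_k)E_k\|\leq\varepsilon/r$. A normal element $x$ of a C*-algebra satisfies $\|x^*y\|=\|xy\|$ for all $y$. Taking $x=t-\lambda_k$, we get
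\[
\|(S-\lambda_k)^*E_k\|_m=\|(S-\lambda_k)E_k\|_m\leq\varepsilon/r.
\]
The operator $|S-\lambda_k|+E_k$ is invertible, whereas $|t-\lambda_k|$ is not. Therefore $\pi_m(E_k)\neq0$, and so $\dim E_kH=m$.

We can now choose, by transfinite recursion, orthonormal vectors $(w_\alpha)_{\alpha<m}$ such that $w_\alpha\in E_kH$ whenever $e_\alpha\in P_kH$. Indeed, at stage $\alpha$ there are fewer than $m$ vectors $E_kw_\beta$ with $\beta<\alpha$. Some unit vector of $E_kH$ is orthogonal to all of them, and hence to all the earlier $w_\beta$. The isometry defined by $We_\alpha=w_\alpha$ satisfies $WP_k=E_kWP_k$, so
\[
SW-WD=\sum_k(S-\lambda_k)E_kWP_k,\qquad
S^*W-WD^*=\sum_k(S-\lambda_k)^*E_kWP_k.
\]
Each sum has $r$ terms, each of seminorm at most $\varepsilon/r$. Hence $D\prec_\varepsilon S$.
\end{proof}

The theorem of \cite{ZHC} follows by patching these approximants together along common reducing subspaces.

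\begin{theorem}
Let $H$ be a Hilbert space and let $m$ be any cardinal with $\aleph_0<m\leq\dim H$. Every normal element $t$ of $\mathcal C_m(H)$ has the form $\pi_m(T)$ with $T\in B(H)$ normal.
\end{theorem}

\begin{proof}
Let $S$ be any lift of $t$. As a norm limit of a sequence of operators of rank less than $m$, the operator $S^*S-SS^*$ has rank at most $m$. By (b), its range lies in a subspace $L$ of dimension $m$ that reduces $S$. Then $S|_{L^\perp}$ is normal and $S|_L$ is normal modulo $\mathcal K_m(L)$. Only $S|_L$ needs to be corrected, so we may assume that $\dim H=m$.

Lemma \ref{approx} provides normal operators $N_n$ and operators $F_n$ of rank less than $m$ with
\[
\|S-N_n-F_n\|\leq1/n\qquad(n\geq1).
\]
Let $L_n$ be the smallest closed subspace that contains $(\ker F_1)^\perp,\dots,(\ker F_n)^\perp$ and reduces all of $S,N_1,N_2,\dots$. These subspaces increase, and $\dim L_n<m$ by (b). Since $F_n$ vanishes on $L_n^\perp$,
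\begin{equation}
\|(S-N_n)|_{L_n^\perp}\|\leq1/n.\tag{$*$}
\end{equation}
Put $H_n=L_{n+1}\ominus L_n$ and $H_\infty=\bigcap_nL_n^\perp$. Every summand of
\[
H=L_1\oplus\Bigl(\bigoplus_{n\geq1}H_n\Bigr)\oplus H_\infty
\]
reduces $S$ and all the $N_j$. With respect to this decomposition, define
\[
T=0\oplus\Bigl(\bigoplus_{n\geq1}N_n|_{H_n}\Bigr)\oplus S|_{H_\infty}.
\]
By $(*)$, we have $\|T\|\leq\|S\|+1$, and $S|_{H_\infty}$ is the norm limit of the normal operators $N_n|_{H_\infty}$. Thus $T$ is normal. Again by $(*)$, $\|(S-T)|_{L_n^\perp}\|\leq1/n$. Since $\dim L_n<m$, it follows that $\|S-T\|_m\leq1/n$ for every $n$. Therefore $\pi_m(T)=t$.
\end{proof}

\begin{remark}
The same proof lifts commuting self-adjoint elements $t_1,\dots,t_q$ of $\mathcal C_m(H)$ to commuting self-adjoint operators, although Lin's theorem fails for three or more matrices \cite{D}. Start with self-adjoint lifts $S_1,\dots,S_q$. In Lemma \ref{approx}, use supports of diameter at most $\varepsilon/q$, put $G_k=f_{i_1}(S_1)\cdots f_{i_q}(S_q)$, and choose $\lambda_k=(\lambda_{k,1},\dots,\lambda_{k,q})$ in the joint spectrum of the $t_l$. Replace $D$ by the operators $D_l=\sum_k\lambda_{k,l}P_k$, and replace $|S-\lambda_k|$ by $\bigl(\sum_l(S_l-\lambda_{k,l})^2\bigr)^{1/2}$. The unitary of Lemma \ref{swindle} can be built from $V$, $W$ and the $P_k$ alone, so it serves for every $l$. In the proof of the theorem, let $L$ contain the ranges of all the commutators of the $S_l$, and use one sequence $(L_n)$ for all $q$ coordinates.
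\end{remark}

\end{document}
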